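\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp quantum Talagrand and noise sensitivity inequalities]{Sharp Talagrand and noise sensitivity inequalities\\ for quantum Boolean functions}
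\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp forms of several influence inequalities for self-adjoint unitaries on $n$ qubits. The best constant in the $L^p$-Talagrand inequality of Rouz\'e, Wirth and Zhang has order $\min\{(2-p)^{-1/2},\sqrt{\log en}\}$ for these operators. In particular the inequality fails at $p=2$, and we give a dimension-free substitute. We also prove a Benjamini--Kalai--Schramm theorem and an Eldan--Gross inequality for $L^2$-influences. Each implies the quantum KKL theorem recently obtained by Jiao, Lin, Luo and Zhou. In both, the classical sum of squared influences has to be replaced by the sum of their powers $4/3$, and this exponent is optimal. Finally, Friedgut's junta theorem fails for $L^2$-influences, but a hitting set version of it holds.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Boolean function $f$ on the cube $\Omega_n=\{-1,1\}^n$, and let $\Inf_jf$ be the probability that flipping the $j$-th bit of a uniform input changes its value. Kahn, Kalai and Linial \cite{KKL} showed that some bit has influence at least $c\,\Var(f)\log(n)/n$. Their theorem has three well-known strengthenings. The first is Talagrand's inequality \cite{Tal},
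\begin{equation}\label{eq:cl-tal}
\Var(f)\le C\sum_{j=1}^n\varphi(\Inf_jf),\qquad \varphi(x):=\frac{x}{\log(e/x)},\quad\varphi(0):=0 .
\end{equation}
The second is Friedgut's theorem \cite{Fri}: a function of bounded total influence is close to a function of boundedly many bits. The third is the noise sensitivity theorem of Benjamini, Kalai and Schramm \cite{BKS}. In its quantitative form \cite{KK,EG}, with $P_t$ the heat semigroup, it reads
\begin{equation}\label{eq:cl-bks}
\Var(P_tf)\le C\,\Var(f)\Big(\sum_{j=1}^n(\Inf_jf)^2\Big)^{ct},\qquad 0\le t\le1 .
\end{equation}
The isoperimetric inequality of Eldan and Gross \cite{EG} is governed by the same sum of squares.

\medskip

Montanaro and Osborne \cite{MO} called $A\in M_2(\mathbb C)^{\otimes n}$ a \emph{quantum Boolean function} if $A=A^*$ and $A^2=\un$. Write $d_jA$ for the part of $A$ that is traceless on qubit $j$. The $L^p$-influence $\|d_jA\|_p^p$, defined with the normalized Schatten norm, does not depend on $p$ for classical Boolean functions, but it does for quantum ones. We set
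\[
I_j=I_j(A):=\|d_jA\|_2^2,\qquad I(A):=\sum_jI_j,\qquad \cT_p(A):=\sum_j\varphi\big(\|d_jA\|_p^p\big).
\]
Montanaro and Osborne conjectured the KKL theorem for the $L^2$-influences $I_j$, and also suggested an analogue of Friedgut's theorem. Rouz\'e, Wirth and Zhang \cite[Theorem 3.6]{RWZ} proved a Talagrand inequality for all contractions, which for quantum Boolean functions states that
\begin{equation}\label{eq:rwz}
\Var(A)\le\frac{C}{2-p}\,\cT_p(A),\qquad 1\le p<2 .
\end{equation}
They deduced a KKL theorem for $p<2$, and they proved a junta theorem involving both the $L^1$- and the $L^2$-influences. Dimension-free, higher order and Eldan--Gross type inequalities followed in \cite{BGX,JLLZ24,CL}; there too the logarithmic gain comes from $L^p$-influences with $p<2$. The KKL conjecture itself was settled in September 2026 by Jiao, Lin, Luo and Zhou \cite{JLLZ26}, who proved
\begin{equation}\label{eq:jllz}
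\Var(A)\,\log\frac1{\max_jI_j}\le 2^{11}\,I(A).
\end{equation}
To our knowledge, it has remained open which of the three strengthenings hold for $L^2$-influences. This paper answers that question.

\medskip

Our first main result (Theorem \ref{thm:bks}) is that every quantum Boolean function satisfies
\begin{equation}\label{eq:intro-bks}
\Var(P_tA)\le\Var(A)\Big(\sum_{j=1}^nI_j^{4/3}\Big)^{t/7},\qquad0\le t\le1,
\end{equation}
where $P_t$ is now the depolarizing semigroup. Differentiating at $t=0$ gives \eqref{eq:jllz} with $45$ in place of $2^{11}$. Inequality \eqref{eq:intro-bks} also yields an Eldan--Gross inequality (Theorem \ref{thm:eg}). The exponent $4/3$ is exact: noise sensitivity no longer follows if $x^{4/3}$ is replaced by any function that is $o(x^{4/3})$ at $0$ (Theorem \ref{thm:glue}). In particular, \emph{the quantum analogue of \eqref{eq:cl-bks} with exponent $2$ is false.}

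Our second main result (Theorem \ref{thm:tal}) improves \eqref{eq:rwz} for quantum Boolean functions to
\begin{equation}\label{eq:intro-tal}
\Var(A)\le C\min\Big\{\frac1{\sqrt{2-p}},\ \sqrt{\log(en)}\Big\}\,\cT_p(A),\qquad1\le p\le2,
\end{equation}
and shows that the factor has the right order for every $n$ and $p$. Thus \emph{the quantum analogue of \eqref{eq:cl-tal} for $L^2$-influences is false.} The dimension-free inequality that does hold is $\Var(A)^2\le C\,I(A)\,\cT_2(A)$ (Theorem \ref{thm:smooth}).

Friedgut's theorem fails for $L^2$-influences too (Section \ref{sec:nojunta}). What remains true is that tracing out $e^{O(I(A)/\epsilon)}$ qubits brings $A$ within squared distance $\epsilon$ of a scalar (Theorem \ref{thm:hit}).

The positive results all come from one estimate, Proposition \ref{prop:key}. As in \cite{JLLZ26}, we play the anticommutation of $A$ with its derivatives against an upper bound on commutators. In \cite{JLLZ26} that bound concerns two operators of low degree. We instead test $A$ against a classical function in a random product basis, after correcting this function so that it has bounded differences. This requires no control on the degree of $A$. Processing the qubits in decreasing order of influence then produces the exponent $4/3$.

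\smallskip

Section \ref{sec:prelim} fixes notation and collects standard tools. The inequalities are proved in Section \ref{sec:main}, and the examples showing their optimality are built in Section \ref{sec:examples}. Section \ref{sec:appl} contains the isoperimetric application, and Section \ref{sec:disc} some questions.

\section{Quantum Boolean analysis}\label{sec:prelim}

Throughout, $C,c>0$ are universal constants that may change from line to line. Let $\tau$ be the normalized trace on $M_2(\mathbb C)^{\otimes n}$. We write $\langle X,Y\rangle=\tau(X^*Y)$, $\|X\|_p=\tau(|X|^p)^{1/p}$ and $\Var(X)=\|X-\tau(X)\un\|_2^2$, and $\|X\|$ is the operator norm.

The Pauli strings $\sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n}$, $s\in\{0,1,2,3\}^n$, form an orthonormal basis, so $X=\sum_s\widehat X_s\sigma_s$. Let $|s|$ be the number of nonzero entries of $s$. The normalized partial trace $E_j$ over qubit $j$ keeps the terms with $s_j=0$. We put $d_jX=X-E_jX$ and $E_J=\prod_{j\in J}E_j$. The depolarizing semigroup is given by $P_t\sigma_s=e^{-t|s|}\sigma_s$. If $\sigma_a^{(j)}$ denotes $\sigma_a$ acting on qubit $j$, then
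\begin{equation}\label{eq:comm}
I_j(X)=\sum_{s:\,s_j\ne0}|\widehat X_s|^2,\qquad
\tfrac14\|[X,\sigma_a^{(j)}]\|_2^2=\sum_{s:\,s_j\notin\{0,a\}}|\widehat X_s|^2\quad(a=1,2,3).
\end{equation}
For a quantum Boolean function $A$ we have $\Var(A)\le1$, $\|d_jA\|\le2$, and $\|d_jA\|_p\le\|d_jA\|_2\le1$ for $p\le2$. We call $A$ \emph{balanced} if $\tau(A)=0$. The statements below are trivial for $A=\pm\un$, so we always assume $\Var(A)>0$. Finally, set
\[
t_0:=\log3,\qquad \cS_q(A):=\sum_jI_j^q,\qquad\cS(A):=\cS_{4/3}(A).
\]

\begin{lemma}[Variance decay]\label{lem:decay}
Let $F(t)=\Var(P_tX)$, with $F(0)>0$. Then $F'(t)=-2I(P_tX)$. The function $F(0)-F(t)$ is concave and at most $2tI(X)$. Moreover $F(0)\le I(X)$ and
\begin{gather}
F(0)\,e^{-2tI(X)/F(0)}\le F(t)\le e^{-2t}F(0),\qquad t\ge0,\label{eq:jensen}\\
F(t)\le F(0)^{1-t/t_0}F(t_0)^{t/t_0},\qquad0\le t\le t_0.\label{eq:logconvex}
\end{gather}
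\end{lemma}
\begin{proof}
Apply Jensen's and H\"older's inequalities to $F(t)=\sum_{s\ne0}e^{-2t|s|}|\widehat X_s|^2$.
\end{proof}

\begin{lemma}[Hypercontractivity, see \cite{MO} and \cite{OD}]\label{lem:hyper}
For all $X$ and $t\ge0$ one has $\|P_tX\|_2\le\|X\|_{1+e^{-2t}}$. For real functions $f$ on $\Omega_n$ one has $\|P_{t_0/2}f\|_4\le\|f\|_2$.
\end{lemma}

\begin{lemma}[Small variance]\label{lem:small}
If $A$ is a quantum Boolean function of variance $v$, then $\Var(P_{t_0}A)\le\sqrt2\,v^{3/2}$ and $v\log(e/v)\le7I(A)$.
\end{lemma}
\begin{proof}
Write $\pm A=\un-2Q$ with $Q$ a projection of normalized trace $\lambda\le1/2$. Then $v=4\lambda(1-\lambda)\ge2\lambda$, and Lemma \ref{lem:hyper} gives
\[
\Var(P_{t_0}A)\le4\|Q\|_{10/9}^2=4\lambda^{9/5}\le4(v/2)^{3/2}.
\]
By \eqref{eq:jensen} it follows that $9^{-I(A)/v}\le\sqrt{2v}$. Together with $I(A)\ge v$, this gives the second claim.
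\end{proof}

For $b\in\{1,2,3\}^n$, let $\cD_b$ be the algebra generated by $\sigma_{b_1}^{(1)},\dots,\sigma_{b_n}^{(n)}$. It consists of the operators that are diagonal in the joint eigenbasis $(|x\rangle)_{x\in\Omega_n}$ of these generators, and we identify it with the functions on $\Omega_n$. Then $\tau$ is the uniform expectation, $P_t$ is the classical heat semigroup, and $d_kf(x)=\frac12(f(x)-f(x^{\oplus k}))$, where $x^{\oplus k}$ is $x$ with bit $k$ flipped. Let $X^b$ be the orthogonal projection of $X$ onto $\cD_b$. Averaging over $b$ is a familiar way to reduce quantum statements to classical ones; compare \cite{HCP,VZ}.

\begin{lemma}[Random bases]\label{lem:bases}
If $b$ is uniformly random, then $\E_b\langle X^b,P_{t_0}X^b\rangle=\|P_{t_0}X\|_2^2$.
\end{lemma}
\begin{proof}
The string $\sigma_s$ lies in $\cD_b$ with probability $3^{-|s|}$, and is orthogonal to $\cD_b$ otherwise. So both sides equal $\sum_s9^{-|s|}|\widehat X_s|^2$.
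\end{proof}

\section{Main results for quantum Boolean functions}\label{sec:main}

In this section $A$ is a quantum Boolean function on $n$ qubits and $v=\Var(A)$. We number the qubits so that $I_1\ge I_2\ge\dots\ge I_n$, and define
\[
A_j:=E_1\cdots E_{j-1}d_jA,\qquad M_j:=\sum_{k\ge j}I_k^2 .
\]
Thus $A_j$ collects the Pauli strings whose first nonzero entry is in position $j$. Martingale differences of this kind were used for the classical KKL theorem in \cite{FS}. We have
\begin{equation}\label{eq:basic}
\Var(P_tA)=\sum_j\|P_tA_j\|_2^2,\qquad\|A_j\|_2^2\le I_j,\qquad M_j\le I_j^{2/3}\,\cS(A).
\end{equation}

\subsection{A quantum noise sensitivity theorem}

\begin{theorem}\label{thm:bks}
For every quantum Boolean function $A$ and all $0\le t\le1$,
\[
\Var(P_tA)\le\Var(A)\,\cS(A)^{t/7}.
\]
\end{theorem}

The proof rests on the following estimate, which we establish afterwards.

\begin{proposition}\label{prop:key}
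For every $j$,
\[
\|P_{t_0}A_j\|_2^2\le3\,\|A_j\|_2^{3/2}\,I_j^{1/4}M_j^{1/8}\le3\,I_jM_j^{1/8}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bks}]
We may assume $\cS:=\cS(A)\le1$. By Proposition \ref{prop:key}, H\"older's inequality and \eqref{eq:basic},
\[
\Var(P_{t_0}A)\le3\Big(\sum_j\|A_j\|_2^2\Big)^{3/4}\Big(\sum_jI_jM_j^{1/2}\Big)^{1/4}\le3\,v^{3/4}\cS^{3/8}.
\]
Take the geometric mean of this bound and the bound $\sqrt2\,v^{3/2}$ of Lemma \ref{lem:small}, with weights $2/3$ and $1/3$. This gives $\Var(P_{t_0}A)\le3v\,\cS^{1/4}$. A second geometric mean with the same weights, now with the bound $v/9$ from \eqref{eq:jensen}, gives $\Var(P_{t_0}A)\le v\,\cS^{1/6}$. The theorem follows from \eqref{eq:logconvex}, since $1<t_0<7/6$.
\end{proof}

Proposition \ref{prop:key} needs two lemmas. The first is the only place in its proof where $A^2=\un$ is used.

\begin{lemma}\label{lem:test}
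Let $Y\in\cD_b$ be real, and suppose that $|d_kY|\le a_k$ pointwise for every $k$. Then for every $j$,
\[
|\tau(Y\,d_jA)|\le I_j\|Y\|+\Big(I_j\|Y\|\sum_ka_kI_k\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $D=d_jA$ and $H=E_jA$, so that $\un=H^2+HD+DH+D^2$. Applying $E_j$ gives $\un=H^2+E_j(D^2)$. Hence $HD+DH=E_j(D^2)-D^2$, and so
\[
AD+DA=D^2+E_j(D^2)=:2\Gamma,\qquad\Gamma\ge0,\quad\tau(\Gamma)=I_j .
\]
Multiplying by $A$ we get $D+ADA=2A\Gamma$. Therefore
\[
\tau(DY)=\tau(A\Gamma Y)+\tfrac12\tau\big(D(Y-AYA)\big),
\]
which implies $|\tau(DY)|\le I_j\|Y\|+\frac12I_j^{1/2}\|[A,Y]\|_2$.

To bound the commutator, let $A_{xy}=\langle x|A|y\rangle$ in the eigenbasis of $\cD_b$. The difference $|Y(x)-Y(y)|$ is at most $2\|Y\|$, and also at most $2\sum_{k:\,x_k\ne y_k}a_k$. Thus
\[
\|[A,Y]\|_2^2=2^{-n}\sum_{x,y}|A_{xy}|^2|Y(x)-Y(y)|^2\le4\|Y\|\sum_ka_k\cdot2^{-n}\sum_{x,y:\,x_k\ne y_k}|A_{xy}|^2 .
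\]
The factor multiplying $a_k$ equals $\frac14\|[A,\sigma_{b_k}^{(k)}]\|_2^2$, which is at most $I_k$ by \eqref{eq:comm}.
\end{proof}

The second lemma is a Poincar\'e inequality for the distance to functions with bounded differences. The positivity of the cross terms in its proof is the mechanism behind the directed Poincar\'e inequality of Fei and Ferreira Pinto \cite{FF}. Related bounds appear in Lipschitz testing \cite{JR}.

\begin{lemma}\label{lem:lip}
Let $g:\Omega_n\to\mathbb R$ and $a_1,\dots,a_n\ge0$. There is $h:\Omega_n\to\mathbb R$ with $|d_kh|\le a_k$ for all $k$ and
\[
\|g-h\|_2\le2\Big(\sum_k\big\|(|d_kg|-a_k)_+\big\|_2^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\psi_k(y)=\operatorname{sgn}(y)(|y|-a_k)_+$, an odd nondecreasing function. For $u:\Omega_n\to\mathbb R$ put $u_k=\psi_k(d_ku)$ and $\Phi(u)=\sum_k\|u_k\|_2^2$. Since $u_k$ is odd in $x_k$, we have $d_ku_k=u_k$. Since $(\psi_k^2)'=2\psi_k$, the function $\Phi$ is $C^1$, with $L^2$-gradient $2\sum_ku_k$.

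For $k\ne l$,
\[
\langle u_k,u_l\rangle=\langle d_ku_k,d_lu_l\rangle=\langle d_lu_k,d_ku_l\rangle\ge0 .
\]
Indeed, by monotonicity of $\psi_k$ and $\psi_l$, at every point each of $d_lu_k$ and $d_ku_l$ either vanishes or has the sign of $d_kd_lu$. Hence $\|\sum_ku_k\|_2^2\ge\Phi(u)$. This means that the gradient of $\sqrt\Phi$ has norm at least $1$ wherever $\Phi>0$.

Let $h$ minimize the continuous coercive function $u\mapsto\sqrt{\Phi(u)}+\frac12\|u-g\|_2$. If $\Phi(h)>0$, a small step against the gradient of $\sqrt\Phi$ would lower the value. So $\Phi(h)=0$, and comparison with $u=g$ gives $\frac12\|h-g\|_2\le\sqrt{\Phi(g)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\nu=\|A_j\|_2$, which we may assume positive, and $\kappa=I_j^{1/2}M_j^{1/4}$. Note that $\kappa\ge I_j$. Fix $b$ and $L>0$, and set $f=(A_j)^b$ and $g=P_{t_0}f$. These are real functions of $x_j,\dots,x_n$, and $\|f\|_2\le\nu$. Let $\beta_k=\|d_kg\|_4$, so that $\beta_k=0$ for $k<j$. By Lemma \ref{lem:hyper},
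\[
\|g\|_4\le\nu,\qquad\sum_k\beta_k^2\le\sum_k\|d_kP_{t_0/2}f\|_2^2=\sum_s|s|\,3^{-|s|}\widehat f_s^{\,2}\le\nu^2 .
\]
Apply Lemma \ref{lem:lip} with $a_k=L\beta_k$. The inequality $(y-a)_+\le y^2/(4a)$ shows that $\|(|d_kg|-a_k)_+\|_2\le\beta_k/(4L)$. So the resulting function $h$ satisfies $\|g-h\|_2\le\nu/(2L)$.

Let $Y$ be the truncation of $h$ to $[-L\nu,L\nu]$. Truncation is $1$-Lipschitz, and by the same elementary inequality it moves $g$ by at most $\nu/(4L)$ in $L^2$. Therefore
\[
\|g-Y\|_2\le\nu/L,\qquad\|Y\|\le L\nu,\qquad|d_kY|\le a_k,\qquad\sum_ka_kI_k\le L\nu M_j^{1/2},
\]
where the last bound is Cauchy--Schwarz over $k\ge j$.

In particular $Y$ does not depend on $x_1,\dots,x_{j-1}$, so $\langle f,Y\rangle=\tau(A_jY)=\tau(Y\,d_jA)$. By Lemma \ref{lem:test} this is at most $L\nu(I_j+\kappa)\le2L\nu\kappa$. Hence
\[
\langle f,P_{t_0}f\rangle=\langle f,g-Y\rangle+\langle f,Y\rangle\le\nu^2/L+2L\nu\kappa .
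\]
Optimizing $L$ gives $\langle f,P_{t_0}f\rangle\le2\sqrt2\,\nu^{3/2}\kappa^{1/2}$. Now average over $b$ using Lemma \ref{lem:bases}. The second inequality of the proposition holds because $\nu^2\le I_j$.
\end{proof}

\subsection{A sharp quantum Talagrand inequality}

Talagrand's inequality is valid for $L^2$-influences once some noise has been applied.

\begin{theorem}\label{thm:smooth}
For every quantum Boolean function $A$ and all $0<t\le1$,
\begin{equation}\label{eq:smooth}
\Var(P_tA)\le3\sum_jI_j^{1+t/14}\le\frac{42}t\,\cT_2(A).
\end{equation}
Consequently,
\begin{equation}\label{eq:product}
\Var(A)\le44\sqrt{I(A)\,\cT_2(A)} .
\end{equation}
\end{theorem}
\begin{proof}
The first inequality is trivial if $\sum_jI_j^{1+t/14}\ge1$. Otherwise $\cS(A)\le1$, so $M_j\le I_j^{2/3}$ by \eqref{eq:basic}, and Proposition \ref{prop:key} gives $\|P_{t_0}A_j\|_2^2\le3I_j^{13/12}$. Interpolating with $\|A_j\|_2^2\le I_j$ by \eqref{eq:logconvex}, we obtain
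\[
\|P_tA_j\|_2^2\le3I_j^{1+t/(12t_0)}\le3I_j^{1+t/14},
\]
and we sum over $j$. The second inequality follows from $x^{-a}\ge1+a\log(1/x)\ge a\log(e/x)$ for $a,x\in(0,1]$.

By Lemma \ref{lem:decay} we now have $v\le2tI(A)+42\,\cT_2(A)/t$. The choice $t=\sqrt{\cT_2(A)/I(A)}\le1$ gives \eqref{eq:product}.
\end{proof}

\begin{theorem}\label{thm:tal}
Let $K(n,p)$ be the least constant such that $\Var(A)\le K(n,p)\,\cT_p(A)$ for all quantum Boolean functions on $n$ qubits. Then for all $n\ge1$ and $1\le p\le2$,
\[
c\,\Lambda\le K(n,p)\le C\Lambda,\qquad\text{where }\ \Lambda:=\min\big\{(2-p)^{-1/2},\,(\log en)^{1/2}\big\}.
\]
\end{theorem}
\begin{proof}
Put $x_j=\|d_jA\|_p^p\in[0,1]$. Since $\|d_jA\|\le2$ we have $I_j\le2x_j$, and hence $\cT_2(A)\le4\cT_p(A)$.

\emph{The bound $(2-p)^{-1/2}$.} Let $p<2$ and $\epsilon=(2-p)/2$. We first treat short times as in \cite[Theorem 3.6]{RWZ}. For $0\le t\le\epsilon$, the exponent $r=1+e^{-2t}$ is at least $p$, and $2/r=1+\tanh t\ge1+t/2$. By Lemma \ref{lem:hyper},
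\[
\|P_td_jA\|_2^2\le\|d_jA\|_r^2\le(2^{r-p}x_j)^{2/r}\le2x_j^{1+t/2}.
\]
Since $\int_0^{1/2}x^{t/2}\,dt\le3/\log(e/x)$, it follows that
\[
v-\Var(P_\epsilon A)=2\int_0^\epsilon\sum_j\|P_td_jA\|_2^2\,dt\le12\,\cT_p(A).
\]
Concavity (Lemma \ref{lem:decay}) then gives $v-\Var(P_{\sqrt\epsilon}A)\le12\,\cT_p(A)/\sqrt\epsilon$. Adding \eqref{eq:smooth} at $t=\sqrt\epsilon$, we get $v\le180\,\cT_p(A)/\sqrt\epsilon$.

\emph{The bound $(\log en)^{1/2}$.} The qubits with $I_j\le v/(2n)$ contribute at most $v/2\le I(A)/2$ to $I(A)$. Therefore
\[
I(A)\le2\log(2en/v)\,\cT_2(A).
\]
If $v\ge1/n$, insert this in \eqref{eq:product} to obtain $v\le C\sqrt{\log(en)}\,\cT_2(A)$. If $v<1/n$, it reads $I(A)\le C\log(e/v)\,\cT_2(A)$, and Lemma \ref{lem:small} gives $v\le C\,\cT_2(A)$.

\emph{The lower bound.} Let $u^4=\min\{(2-p)^{-1},\frac12\log n\}$. If $u$ exceeds a universal constant, then Proposition \ref{prop:list} below, with idle qubits added, gives $K(n,p)\ge cu^2\ge c\Lambda$. Otherwise $\Lambda\le C$, and $A=\sigma_3^{(1)}$ shows that $K(n,p)\ge1$.
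\end{proof}

\begin{remark}
The hypothesis $A^2=\un$ is essential. Let $G=n^{-1/2}\sum_j\sigma_3^{(j)}$. The contraction $X=\sin G$ has Fourier weight at least $c$ in degree one, while $\|d_jX\|\le n^{-1/2}$. So Theorems \ref{thm:bks} and \ref{thm:smooth} fail for $X$. Taking $\log n\approx1/(2-p)$ also shows that the order $1/(2-p)$ obtained in \cite{RWZ} cannot be improved for general contractions.
\end{remark}

\subsection{KKL and Friedgut type theorems}

\begin{corollary}\label{cor:kkl}
Let $A$ be a quantum Boolean function and $\delta=\max_jI_j$. Then
\[
\Var(A)\log\frac1{\cS(A)}\le14\,I(A),\qquad\Var(A)\log\frac1\delta\le45\,I(A),\qquad\delta\ge\frac{\Var(A)\log n}{90\,n}.
\]
\end{corollary}
\begin{proof}
Both sides of Theorem \ref{thm:bks} agree at $t=0$, and comparing derivatives there gives the first inequality. The second follows because $\cS(A)\le\delta^{1/3}I(A)$ and $\log I(A)\le I(A)/v$. The third is clear if $\delta\ge n^{-1/2}$. Otherwise it follows from the second and $I(A)\le n\delta$.
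\end{proof}

Friedgut's theorem finds a small set of coordinates that \emph{contains} the supports of most of the Fourier spectrum. For quantum Boolean functions one can find a small set that \emph{meets} them.

\begin{theorem}\label{thm:hit}
Let $A$ be a quantum Boolean function, and let $J$ consist of $k\ge2$ qubits of largest $L^2$-influence. Then
\[
\|E_JA-\tau(A)\un\|_2^2\le\frac{28\,I(A)}{\log k}.
\]
\end{theorem}
\begin{proof}
Let $X=E_JA-\tau(A)\un=\sum_{j>k}A_j$, which we may assume nonzero. Put $I=I(A)$ and $r=I/\|X\|_2^2$, so that $r\ge\max\{1,I\}$. For $j>k$ we have $I_j\le I/k$, and hence $M_j\le I^2/k$. By \eqref{eq:jensen} and Proposition \ref{prop:key},
\[
9^{-r}\|X\|_2^2\le\|P_{t_0}X\|_2^2\le3I\,(I^2/k)^{1/8}.
\]
Thus $k^{1/8}\le3r^{5/4}9^r$. Using $\log r\le r-1$, we get $\log k\le28r$.
\end{proof}

\section{Examples}\label{sec:examples}

All three examples exploit the same effect. Since projections of equal rank can be rotated continuously into one another, a quantum Boolean function can depend smoothly on a sum of many bits.

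\subsection{A smoothed decision list}

\begin{proposition}\label{prop:list}
For all sufficiently large $u$ there is a balanced quantum Boolean function $A$ on at most $e^{2u^4}$ qubits such that
\[
I(A)\le Cu^2\qquad\text{and}\qquad\cT_p(A)\le Cu^{-2}\quad\text{for all }p\in[2-u^{-4},2].
\]
\end{proposition}
\begin{proof}
Let $N=\lceil e^{u^4}\rceil$, let $G$ be a sum of $N$ independent random signs divided by $\sqrt N$, and let $\eta=\PP(G\ge u)$. The Berry--Esseen theorem and the Gaussian tail asymptotics give
\[
cu^2\le\log(1/\eta)\le Cu^2,\qquad\PP(G\ge u-2/u)\le C\eta .
\]
Let $\theta:\mathbb R\to[0,2]$ be continuous, equal to $0$ below $u-1/u$, equal to $2$ above $u$, and linear in between.

Put $m=\lceil\eta^{-2}\rceil$. We use $m+1$ \emph{target} qubits and $m$ blocks of $N$ \emph{control} qubits, at most $e^{2u^4}$ qubits in all. The operator will be diagonal in the control qubits, so we regard them as random signs. Let $G_a$ be the normalized sum of block $a$, and set
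\[
\theta_a=\theta(G_a),\qquad\alpha_a=\pi\min\{\theta_a,1\},\qquad\beta_a=\tfrac\pi2(\theta_a-1)_+ .
\]
With $\sigma_-=|0\rangle\langle1|$, define operators $V_a$ on the targets $a,\dots,m+1$ by $V_{m+1}=\sigma_-$ and
\[
V_a=\sin\beta_a\ \sigma_-\otimes\un+\cos\beta_a\begin{pmatrix}1&0\\0&e^{i\alpha_a}\end{pmatrix}\otimes V_{a+1}.
\]
This is a Jordan--Wigner construction whose strings are switched on gradually.

We claim that $V_a^2=0$ and $V_aV_a^*+V_a^*V_a=\un$, by downward induction on $a$. If $\beta_a=0$ the induction step is clear. If $\beta_a\ne0$, the diagonal matrix is $\sigma_3$, which anticommutes with $\sigma_-$ and $\sigma_-^*$, so all cross terms cancel. Hence $\|V_a\|=1$, and $A=V_1+V_1^*$ is a balanced quantum Boolean function.

Let $F_a$ be the event that $\theta_1,\dots,\theta_{a-1}<2$. It has probability $(1-\eta)^{a-1}$. Outside $F_a$, the operator $A$ involves neither target $a$ nor block $a$. It also acts trivially on target $a$ when $\theta_a=0$. So for $1\le p\le2$, the $L^p$-influence of target $a\le m$ is at most $C\eta(1-\eta)^{a-1}$, and that of target $m+1$ is at most $4(1-\eta)^m\le4\eta$. These influences are all at most $C\eta$, and their sum is at most $C$. They contribute at most $Cu^{-2}$ to $\cT_p(A)$.

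Flipping a bit of block $a$ changes $\theta_a$ by at most $4u/\sqrt N$, and hence changes $A$ by at most $Cu/\sqrt N$ in operator norm. There is no change outside $F_a\cap\{G_a\ge u-2/u\}$. So the $L^p$-influence of this bit is at most $C\eta(1-\eta)^{a-1}(u/\sqrt N)^p$. These influences are all at most $Cu/\sqrt N$, and their sum is at most $Cu^2N^{1-p/2}\le Cu^2$ when $2-p\le u^{-4}$. They contribute at most $Cu^2/\log N\le Cu^{-2}$ to $\cT_p(A)$. The case $p=2$ also gives $I(A)\le Cu^2$.
\end{proof}

\begin{remark}
These functions attain \eqref{eq:product} up to a constant, with $\cT_2(A)$ arbitrarily small. Moreover, the bounds on the individual $L^2$-influences hold for every $N\ge e^{u^4}$. Letting $N\to\infty$ and then $u\to\infty$ shows that no dimension-free inequality $\Var(A)\le\sum_jI_j\,\omega(I_j)$ can hold with $\omega(x)\to0$ as $x\to0$.
\end{remark}

\subsection{Gluing two thresholds}

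Write $|\nabla A|=\big(\sum_j(d_jA)^2\big)^{1/2}$.

\begin{theorem}\label{thm:glue}
There are two sequences of quantum Boolean functions, both satisfying $\Var(P_tA)\ge ce^{-4t}$ for all $t\ge0$, such that
\begin{enumerate}
\item[(i)] along the first, $\cS(A)\le C$ and $\max_jI_j\to0$;
\item[(ii)] along the second, $\||\nabla A|\|_1\le C$ and $\cS_q(A)\to0$ for every $q>4/3$.
\end{enumerate}
In particular, if $\omega(0)=0$ and $\omega(x)=o(x^{4/3})$ as $x\to0$, then $\sum_j\omega(I_j)\to0$ along the first sequence.
\end{theorem}

We start from a classical function with one upward and one downward jump in the Hamming weight. We then smooth the two jumps together by matching the points near one with the points near the other, in the manner of Rieffel's projections \cite{Rie}. The matching must be stable under bit flips. For this we use hashing with random preferences, a standard device in history-independent allocation; see for instance \cite{AYY}.

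\begin{lemma}\label{lem:hash}
Let $\mathcal U$ be a finite totally ordered set. There is a random family of injections $h_\cE:\cE\to\{1,\dots,N\}$, indexed by the sets $\cE\subseteq\mathcal U$ with $|\cE|\le N$, with the following property. If $e\in\cE\subseteq\cE'$, and $r$ elements of $\cE'$ precede $e$, then
\[
\PP\big(h_\cE(e)\ne h_{\cE'}(e)\big)\le\frac{|\cE'\setminus\cE|}{N-r}.
\]
\end{lemma}
\begin{proof}
Give each element of $\mathcal U$ an independent uniform ranking of the $N$ slots. To define $h_\cE$, let the elements of $\cE$ take, in order, their favorite unoccupied slot.

Let $O$ and $O'$ be the sets of occupied slots at a given stage of the runs for $\cE$ and $\cE'$. By induction $O\subseteq O'$, because the slot an element takes in the first run either lies in $O'$ already or is also taken by it in the second run. Also $|O'\setminus O|\le|\cE'\setminus\cE|$. Given the sets $O,O'$ just before $e$, its slot in the first run is uniform among at least $N-r$ slots. Its slot in the second run is different only if the first one lies in $O'\setminus O$.
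\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $R$ be a large even integer, let $R^{1/3}\le w\le R^{1/2}$, and put $\epsilon=w/R$. In this proof $n=R^2$ is the number of \emph{data} qubits; further qubits will be added. We index their computational basis by sets $x\subseteq\{1,\dots,n\}$, with uniform measure $\mu$. Each level $\{|x|=k\}$ has measure at most $C/R$. Put $k_\pm=(n\pm R)/2$ and
\[
f(x)=\begin{cases}1,&k_-\le|x|<k_+,\\-1,&\text{otherwise.}\end{cases}
\]
Let $W_\pm=\{x:\big||x|-k_\pm\big|\le w+1\}$, and write $u(x)=|x|-k_\pm$ for $x\in W_\pm$. The two windows are disjoint, and $W=W_-\cup W_+$ has $\mu(W)\le C\epsilon$.

\smallskip
\emph{Step 1: the matching.} Call an $R$-element set $S\subseteq\{1,\dots,n\}$ \emph{admissible} for $x\in W_-$ if $S\cap x=\emptyset$, and for $x\in W_+$ if $S\subseteq x$. Then $x\triangle S$ lies in the other window, has the same value of $u$, and $S$ is admissible for it. The number of admissible sets for $x\in W_\pm$ is $\binom{k_+\pm u(x)}R$. These numbers agree up to a factor $(1+3/R)^{2w+2}\le1+C\epsilon$. For each $x\in W$ and each $j$, a proportion at most $3/R$ of the admissible sets contains $j$.

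Let $m=\lceil3R\log_2R\rceil$ and $N=2^m$. Since $\binom nR\le R^{2R}$, there is an integer $L\ge R$ such that the sets
\[
\cE_x=\{(l,S):1\le l\le L,\ S\text{ admissible for }x\},\qquad x\in W,
\]
all satisfy $(1-C\epsilon)N\le|\cE_x|\le(1-\epsilon)N$. Order the pairs $(l,S)$ lexicographically, with $l$ first, and let $h_x=h_{\cE_x}$ be given by Lemma \ref{lem:hash}. Define
\[
\rho_l=1-(1-\epsilon)\,l/L,\qquad w_l=w\sqrt{\rho_l}.
\]
Then $1\le w_l\le w$ and $L^{-1}\sum_l\rho_l^{-1/2}\le C$.

If $x,x'\in W$ differ in one coordinate, then $\cE_x$ and $\cE_{x'}$ are nested and differ in at most $3N/R$ elements. So for $e=(l,S)\in\cE_x\cap\cE_{x'}$, Lemma \ref{lem:hash} gives
\begin{equation}\label{eq:stable}
\PP\big(h_x(e)\ne h_{x'}(e)\big)\le\frac3{R\rho_l}.
\end{equation}

Add an \emph{auxiliary} register of $m$ qubits, with basis $|i\rangle$, $1\le i\le N$. For $x\in W_-$, $e=(l,S)\in\cE_x$ and $y=x\triangle S$, let $B$ act on the plane with basis $|x,h_x(e)\rangle$, $|y,h_y(e)\rangle$ by
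\[
\begin{pmatrix}\sin\theta&\cos\theta\\\cos\theta&-\sin\theta\end{pmatrix},\qquad\theta=\frac\pi2\max\Big\{-1,\min\Big\{1,\frac{u(x)}{w_l}\Big\}\Big\}.
\]
These planes are mutually orthogonal. On every other basis vector, put $B|x,i\rangle=f(x)|x,i\rangle$. Then $B$ is a quantum Boolean function.

Call the slot $i$ \emph{active at} $x$ if $x\in W$ and $i=h_x(l,S)$ with $|u(x)|<w_l$. If $i$ is not active at $x$, then $B|x,i\rangle=f(x)|x,i\rangle$. In particular $\|B-f\|_2^2\le4\mu(W)\le C\epsilon$.

\smallskip
\emph{Step 2: influences of the data qubits.} Fix a data qubit $j$. By \eqref{eq:comm},
\[
4I_j(B)\le\|[B,\sigma_3^{(j)}]\|_2^2+\|[B,\sigma_1^{(j)}]\|_2^2 .
\]
Only the planes with $j\in S$ contribute to the first commutator, so its squared norm is at most $C\epsilon/R$. The squared norm of the second is the average over $(x,i)$ of
\[
\Delta(x,i)=\big\|\sigma_1^{(j)}B|x,i\rangle-B|x',i\rangle\big\|^2\le4,\qquad x'=x\triangle\{j\}.
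\]
Note that $\Delta(x,i)=\Delta(x',i)$.

Suppose first that $i$ is active at neither $x$ nor $x'$. Then $\Delta(x,i)=|f(x)-f(x')|^2$, which vanishes unless one of $x,x'$ has $u=0$. At such a point every occupied slot is active, so $i$ is one of at most $C\epsilon N$ unoccupied slots. These pairs contribute at most $C\epsilon/R$.

The remaining pairs contribute at most twice as much as those with $i$ active at $x$. So let $i=h_x(e)$, where $e=(l,S)$ and $|u(x)|<w_l$. Then $x'\in W$. For a given $l$, such points $x$ have measure at most $Cw_l/R$, and each has at most $N/L$ admissible sets $S$. A proportion at most $3/R$ of these contain $j$.

If $j\notin S$, put $y=x\triangle S$ and $y'=x'\triangle S$. Then $e$ belongs to each of $\cE_x,\cE_{x'},\cE_y,\cE_{y'}$. By \eqref{eq:stable}, with probability at least $1-6/(R\rho_l)$ we have both $h_x(e)=h_{x'}(e)$ and $h_y(e)=h_{y'}(e)$. In that case $\sigma_1^{(j)}$ maps the plane of $(x,e)$ onto the plane of $(x',e)$, preserving the chosen bases. The two angles differ by at most $\pi/(2w_l)$, so $\Delta(x,i)\le(\pi/2w_l)^2$.

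Altogether, using $w^2\le R$,
\[
\E\,I_j(B)\le\frac{C\epsilon}R+\frac CL\sum_{l=1}^L\frac{w_l}R\Big(\frac1{R\rho_l}+\frac1{w_l^2}\Big)\le C\Big(\frac w{R^2}+\frac1{wR}\Big)\le\frac C{wR}.
\]
We fix a realization of the injections for which $\sum_{j\le n}I_j(B)\le CR/w$.

\smallskip
\emph{Step 3: diluting the auxiliary register.} Let $T=R2^R+1$. Take $T$ copies of the auxiliary register, and $T-1$ blocks of $R$ \emph{address} qubits, regarded as classical bits. Let $a$ be the index of the first block that consists of ones, with $a=T$ if there is none. Then $\pi_k:=\PP(a=k)\le2^{-R}$ for all $k$, and $\pi_k$ is decreasing for $k<T$. So $a$ lies in each residue class modulo $n$ with probability at most $1/n+2^{1-R}\le2/n$.

Let $B_k$ be $B$ acting on the $k$-th auxiliary register and on the data qubits shifted cyclically by $k$ places. The shift preserves $f$ and $W$. Define
\[
A=\sum_{k=1}^T\un_{\{a=k\}}\otimes B_k .
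\]
This is a quantum Boolean function with $\|A-f\|_2^2\le C\epsilon$. A data qubit $j$ has
\[
I_j(A)=\sum_k\pi_kI_j(B_k)\le\frac2n\cdot\frac{CR}w\le\frac C{wR}.
\]
A qubit of the $k$-th auxiliary register has influence at most $\pi_k\|B_k-f\|_2^2\le C\epsilon\pi_k$. Flipping a bit of the $k$-th address block changes $a$ with probability $2\pi_k$, so this bit also has influence at most $C\epsilon\pi_k$. Thus the qubits other than the data have influence at most $C2^{-R}$ each, and at most $C\epsilon(m+R)\le Cw\log R$ in total. For fixed $q>1$ and $R\to\infty$ we obtain
\begin{equation}\label{eq:Sq}
\cS_q(A)\le R^2\Big(\frac C{wR}\Big)^q+o(1),\qquad I(A)\le C\Big(\frac Rw+w\log R\Big).
\end{equation}

Let $\Pi$ be the projection onto $\{x\in W\}$. The operator $A-f$ is supported on $\{|u|<w\}$, and conjugation by a one-qubit Pauli matrix moves the support by at most one level. Each $d_jf$ is supported on $\{u\in\{-1,0\}\}$. Hence $d_jA=\Pi(d_jA)\Pi$ for every qubit $j$. By Cauchy--Schwarz,
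\begin{equation}\label{eq:grad}
\||\nabla A|\|_1^2\le\mu(W)\,I(A)\le C\Big(1+\frac{w^2\log R}R\Big).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $G=(2|x|-n)/R$. The function $G^2-1$ is homogeneous of degree two, with $L^2$-norm at most $\sqrt2$. By the central limit theorem, with $Z$ a standard Gaussian,
\[
\tau\big(f\,(G^2-1)\big)\longrightarrow2\,\E\big[(Z^2-1)\un_{\{|Z|\le1\}}\big]<0 .
\]
Since $\|A-f\|_2\to0$, the Fourier weight of $A$ in degree two is at least $c$. Hence $\Var(P_tA)\ge ce^{-4t}$. By \eqref{eq:Sq} and \eqref{eq:grad}, the choice $w=\sqrt R$ gives (i), and the choice $w=\sqrt{R/\log R}$ gives (ii).
\end{proof}

\subsection{Failure of the junta theorem}\label{sec:nojunta}

On qubits $0,1,\dots,N$, let
\[
A=\sigma_3^{(0)}\cos G+\sigma_1^{(0)}\sin G,\qquad G=N^{-1/2}\sum_{j=1}^N\sigma_3^{(j)} .
\]
This is a balanced quantum Boolean function with $I_0=1$ and $I_j=\sin^2(N^{-1/2})$ for $j\ge1$. So $I(A)\le2$. If $J$ consists of $r$ of the qubits $1,\dots,N$, then $\|E_JA\|_2^2=\cos^{2r}(N^{-1/2})\le e^{-r/N}$. Hence every operator $B$ supported on at most $N/2$ qubits satisfies
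\[
\|A-B\|_2^2\ge1-e^{-1/2}>1/3 .
\]
The $L^1$-influence therefore cannot be removed from the junta theorem of \cite{RWZ}.

\section{Application to isoperimetry}\label{sec:appl}

The quantum Eldan--Gross inequality of \cite{JLLZ24} involves $\sum_j\|d_jA\|_1^2$. We now obtain one that involves only $L^2$-influences. Passing from variance decay to such an inequality is a known argument; see \cite{Ros,CL}.

\begin{theorem}\label{thm:eg}
For $q\ge1$, there is a constant $C_q$ such that
\[
\Var(A)\sqrt{\log\Big(2+\frac1{\cS_q(A)}\Big)}\le C_q\,\big\||\nabla A|\big\|_1
\]
for all $n$ and all quantum Boolean functions $A$ on $n$ qubits if and only if $q\le4/3$.
\end{theorem}
\begin{proof}
For $q>4/3$ the inequality fails by Theorem \ref{thm:glue}(ii). Since $\cS_q(A)$ is nonincreasing in $q$, it remains to treat $q=4/3$.

We use the estimate $\sum_j(d_jP_rA)^2\le(e^r-1)^{-1}\un$, valid for $r>0$ and self-adjoint $A$ with $\|A\|\le1$ \cite[Lemma 3.4]{RWZ}. H\"older's inequality for the columns $(d_jA)_j$ and $(d_jP_rA)_j$ then gives
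\[
\Var(A)-\Var(P_tA)=\int_0^{2t}\sum_j\tau(d_jA\,d_jP_rA)\,dr\le\big\||\nabla A|\big\|_1\int_0^{2t}\frac{dr}{\sqrt r}=2\sqrt{2t}\,\big\||\nabla A|\big\|_1 .
\]
If $\cS(A)\le e^{-7}$, take $t=7/\log(1/\cS(A))$ and apply Theorem \ref{thm:bks}. Otherwise take $t=1$ and apply \eqref{eq:jensen}. In both cases $\Var(P_tA)\le\Var(A)/e$ and $\log(2+1/\cS(A))\le C/t$, and the claim follows.
\end{proof}

\section{Discussions}\label{sec:disc}

\subsection{The size of the extremal examples}
Theorem \ref{thm:bks} shows that quantum Boolean functions on $n$ qubits with $\max_jI_j=o(n^{-3/4})$ are noise sensitive. Classically $o(n^{-1/2})$ suffices. Theorem \ref{thm:glue} settles the dimension-free question, but its examples use many qubits besides the data. We do not know the threshold for $\max_jI_j$ in terms of the total number of qubits.

\subsection{Other algebras}
Our proofs use the tensor product structure, through Lemma \ref{lem:bases} and through the commutator bound in Lemma \ref{lem:test}. Some such structure is needed, since the $L^2$-KKL theorem fails in the CAR algebra; see the discussion in \cite{JLLZ24}. It would be interesting to know whether the exponent $4/3$ persists for the generalized depolarizing semigroups with non-tracial product states considered in \cite{RWZ}.

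\begin{thebibliography}{99}

\bibitem{AYY} J. Aspnes, Y. R. Yang and Y. Yin, \emph{Path-independent load balancing with unreliable machines}, arXiv:cs/0607026.

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. Inst. Hautes \'Etudes Sci. 90 (1999), 5--43.

\bibitem{BGX} D. P. Blecher, L. Gao and B. Xu, \emph{Geometric influences on quantum Boolean cubes}, arXiv:2409.00224.

\bibitem{CL} F. Chang and P. Li, \emph{Quantum Talagrand-type inequalities via variance decay}, arXiv:2601.01900.

\bibitem{EG} R. Eldan and R. Gross, \emph{Concentration on the Boolean hypercube via pathwise stochastic analysis}, Invent. Math. 230 (2022), 935--994.

\bibitem{FS} D. Falik and A. Samorodnitsky, \emph{Edge-isoperimetric inequalities and influences}, Combin. Probab. Comput. 16 (2007), 693--712.

\bibitem{FF} Y. Fei and R. Ferreira Pinto Jr., \emph{On the spectral expansion of monotone subsets of the hypercube}, arXiv:2505.02685.

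\bibitem{Fri} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica 18 (1998), 27--35.

\bibitem{HCP} H.-Y. Huang, S. Chen and J. Preskill, \emph{Learning to predict arbitrary quantum processes}, PRX Quantum 4 (2023), 040337.

\bibitem{JR} M. Jha and S. Raskhodnikova, \emph{Testing and reconstruction of Lipschitz functions with applications to data privacy}, SIAM J. Comput. 42 (2013), 700--731.

\bibitem{JLLZ24} Y. Jiao, W. Lin, S. Luo and D. Zhou, \emph{Quantum KKL-type inequalities revisited}, arXiv:2411.12399.

\bibitem{JLLZ26} Y. Jiao, W. Lin, S. Luo and D. Zhou, \emph{The quantum KKL inequality}, arXiv:2609.21900.

\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, \emph{The influence of variables on Boolean functions}, Proc. 29th FOCS (1988), 68--80.

\bibitem{KK} N. Keller and G. Kindler, \emph{Quantitative relation between noise sensitivity and influences}, Combinatorica 33 (2013), 45--71.

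\bibitem{MO} A. Montanaro and T. J. Osborne, \emph{Quantum boolean functions}, Chicago J. Theoret. Comput. Sci. (2010); arXiv:0810.2435.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Rie} M. A. Rieffel, \emph{$C^*$-algebras associated with irrational rotations}, Pacific J. Math. 93 (1981), 415--429.

\bibitem{Ros} G. Rosenthal, \emph{Ramon van Handel's remarks on the discrete cube}, notes, 2020.

\bibitem{RWZ} C. Rouz\'e, M. Wirth and H. Zhang, \emph{Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions}, Comm. Math. Phys. 405 (2024); arXiv:2209.07279.

\bibitem{Tal} M. Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. 22 (1994), 1576--1587.

\bibitem{VZ} A. Volberg and H. Zhang, \emph{Noncommutative Bohnenblust--Hille inequalities}, Math. Ann. 389 (2024), 1657--1676.

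\end{thebibliography}

\end{document}
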